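\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\RR}{\mathbb R}
\newcommand{\BB}{\mathbb B}
\newcommand{\Rbar}{\overline{\mathbb R}}
\newcommand{\A}{\mathcal A}
\newcommand{\E}{\mathcal E}
\newcommand{\U}{\mathcal U}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\inn}{in}
\DeclareMathOperator{\spann}{span}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\trop}{trop}

\begin{document}

\title{A Castelnuovo--Severi Inequality for Tropical Ideals}
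\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The top-dimensional part of the variety of a tropical ideal is balanced, and so has intersection numbers. We prove that for an irreducible tropical ideal these numbers obey an inequality of Hodge type. When all multiplicities are one it is the sharp Castelnuovo--Severi inequality for surfaces, and a reverse Khovanskii--Teissier inequality in higher dimension. The same method gives a balanced fan in $\RR^4$, the cone over the Petersen graph, that is not the variety of a tropical ideal for any choice of weights. Consequently, balancing characterizes the $d$-dimensional fans in $\RR^n$ that support varieties of tropical ideals exactly when $d\in\{0,1,n-1,n\}$. The main tool is a convexity theorem for the rank function, which comes from submodularity and integrality.
\end{abstract}

\maketitle

\section{Introduction}

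Tropical ideals were introduced by Maclagan and Rinc\'on \cite{MR18} as a foundation for tropical scheme theory. They are the ideals of tropical polynomials whose restrictions to finite sets of monomials are valuated matroids. The variety of such an ideal is a finite polyhedral complex, and the main theorem of \cite{MR22} is that its top-dimensional part is balanced. A tropical ideal therefore has a Chow class and intersection numbers.

Balancing is a linear and local condition. The intersection numbers of an irreducible algebraic variety also satisfy nonlinear, global conditions, which come from the Hodge index theorem. Babaee and Huh \cite{BH17} showed that these do not follow from balancing. It is thus natural to ask whether the matroid axioms impose them. This is part of the realizability problem of Draisma and Rinc\'on \cite[Question 1.1]{DR21}, which asks which balanced complexes are varieties of tropical ideals.

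The obstructions in the literature are of a different kind. Draisma and Rinc\'on ruled out the Bergman fan of $V_8\oplus U_{2,3}$ using tensor products of matroids. Anderson \cite{And24} reformulated the problem for tropical linear spaces in terms of symmetric powers, and Nakajima \cite{Nak26} used this to rule out the V\'amos matroid $V_8$ itself. These results concern tropical linear spaces with all weights equal to one. As noted in \cite[\S6]{DR21}, the argument there does not decide whether the same set occurs with other weights.

In this paper we prove an inequality of Hodge type for tropical ideals, and obtain an obstruction that does not depend on the weights. The Chow class of a tropical ideal depends only on its trivialization \cite[Remark 6.7]{MR22}, so we state the inequality for coefficients in the Boolean semiring $\BB\subseteq\Rbar$.

\begin{definition}
A $d$-dimensional tropical ideal $I\subseteq\BB[x_1^{\pm1},\dots,x_n^{\pm1}]$ is \emph{irreducible} if, for every $d$-dimensional tropical ideal $J\supseteq I$, the $d$-dimensional parts of $V(J)$ and $V(I)$ agree as weighted fans, up to refinement.
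\end{definition}

This holds, for instance, whenever the $d$-dimensional part of $V(I)$ is not a sum of two nonzero balanced fans with nonnegative integer weights. For polytopes $P_1,\dots,P_d$ we write $(P_1\cdots P_d)$ for the intersection number of the class of $I$ with the corresponding nef toric divisors. A \emph{zonotope} is a Minkowski sum of segments.

\begin{theorem}\label{t:main}
Let $I\subseteq\BB[x_1^{\pm1},\dots,x_n^{\pm1}]$ be an irreducible tropical ideal of dimension $d\ge1$, and let $m$ be the largest multiplicity of a $d$-dimensional cone of $V(I)$. For every polytope $P$ and all zonotopes $Z_1,\dots,Z_d$ in $\RR^n$,
\[
(P^d)\,(Z_1\cdots Z_d)\ \le\ d\,m\,(P^{d-1}Z_1)\,(PZ_2\cdots Z_d).
\]
\end{theorem}

For $m=1$ the constant is optimal, and irreducibility cannot be dropped (Example~\ref{e:sharp}). A segment represents the fiber of a monomial map to $\mathbb P^1$, so the case $m=1$, $d=2$ is the Castelnuovo--Severi inequality; compare \cite{MT58}. For larger $d$ the classical counterpart is the reverse Khovanskii--Teissier inequality \cite{LX,JL}.

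When $m=1$, Theorem~\ref{t:main} implies that the multidegrees of $I$ satisfy the triangle inequalities
\[
\sqrt{p_{ij}p_{kl}}\le\sqrt{p_{ik}p_{jl}}+\sqrt{p_{il}p_{jk}}
\]
(Corollary~\ref{c:triangle}). For surfaces in $(\mathbb P^1)^4$ these are equivalent to the Hodge index theorem for the four coordinate classes, and they characterize the classes of irreducible algebraic surfaces up to a multiple \cite{HHMWW}.

Our second theorem determines the dimensions in which balancing is the only constraint on the support of a fan.

\begin{theorem}\label{t:fans}
Fix $0\le d\le n$. The support of every pure $d$-dimensional balanced rational fan in $\RR^n$ is the variety of a tropical ideal if and only if $d\in\{0,1,n-1,n\}$.

For $2\le d\le n-2$ there is such a fan, connected through codimension one, whose support is not even the $d$-dimensional part of the variety of a $d$-dimensional tropical ideal in $\Rbar[x_1^{\pm1},\dots,x_n^{\pm1}]$.
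\end{theorem}

The strategy goes back to the Riemann--Roch proof of Mattuck and Tate \cite{MT58}: if the inequality fails, a dimension count produces sections of a divisor that has negative degree on a moving curve. The difficulty is to show that no such sections exist. In a matroid two flats can fail to be skew without having a common element, so these sections are not elements of anything, and they cannot be multiplied or restricted to a curve. Only their number is defined.

The key fact is that this number is asymptotically a \emph{convex} function of the divisor (Theorem~\ref{t:convex}). Convexity allows us to move all the negativity to a single puncture of the curve. There it forces vanishing to infinite order, which contradicts irreducibility.

We do not prove the full Hodge index theorem for tropical ideals, and we do not know whether the factor $m$ in Theorem~\ref{t:main} is needed.

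In Section~\ref{s:ranks} we express intersection numbers as growth rates of ranks. Section~\ref{s:convex} proves the convexity theorem, and Section~\ref{s:vanishing} deduces the vanishing of sections. Theorem~\ref{t:main} is proved in Section~\ref{s:inequality}, and Theorem~\ref{t:fans} in Section~\ref{s:petersen}.

\section{Ranks and intersection numbers}\label{s:ranks}

In this section we fix notation and prove an asymptotic Riemann--Roch formula (Theorem~\ref{t:RR}). Until Section~\ref{s:petersen}, $I\subseteq\BB[x_1^{\pm1},\dots,x_n^{\pm1}]$ is a tropical ideal of dimension $d$. We take initial forms with respect to the \emph{maximum}. This amounts to applying the automorphism $x_i\mapsto x_i^{-1}$, so it does not affect our statements.

\subsection{The matroid of a tropical ideal}

The supports of the polynomials in $I$ are the finite unions of circuits of a translation-invariant matroid on $\ZZ^n$. Conversely, every such matroid with finite circuits defines a tropical ideal. We write $r$ for the rank function, and apply it to subsets of $\RR^n$ by taking their lattice points. For finite $A$ and arbitrary $B$ set
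\[
r(A\mid B)=\min_{B'\subseteq B\text{ finite}}\bigl(r(A\cup B')-r(B')\bigr),\qquad
\kappa(A,B)=r(A)-r(A\mid B).
\]
A set is \emph{independent over} $B$ if each of its finite subsets $A$ has $r(A\mid B)=|A|$. It is \emph{skew} to $B$ if each has $\kappa(A,B)=0$. By submodularity, $\kappa$ is nondecreasing in both arguments, and $A\mapsto r(A\mid B)-r(A\mid B')$ is nondecreasing when $B\subseteq B'$. We write
\[
F_w(t)=\{u\in\RR^n: w\cdot u\le t\}.
\]

Give $V(I)$ its Gr\"obner fan structure. It has dimension $d$, and its $d$-dimensional cones $\sigma$ are balanced with respect to the multiplicities $m_\sigma$ \cite[Theorems 4.3 and 6.6]{MR22}. We use two local facts.

\begin{enumerate}
\item[(L1)] Let $w\in\ZZ^n$ be primitive and $t\in\ZZ$. On the hyperplane $w\cdot u=t$, the rank function of $\inn_w(I)$ is $r(\,\cdot\mid F_w(t-1))$, by the definition of an initial form. Let $I_w$ be the restriction of $\inn_w(I)$ to the monomials in $w^\perp$. Its variety is the star of $V(I)$ at $w$ modulo $\RR w$, with the inherited multiplicities; see \cite[Proposition 6.4 and the proof of Theorem 6.6]{MR22}.

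\item[(L2)] Let $w$ lie in the relative interior of a $d$-dimensional cone $\sigma$, and put $L_\sigma=\sigma^\perp\cap\ZZ^n$. The matroid of $\inn_w(I)$ is the direct sum of its restrictions to the cosets of $L_\sigma$, and each of these has rank $m_\sigma$ \cite[Corollary 2.11 and Definition 6.3]{MR22}. We fix a basis $E_\sigma$ of its restriction to $L_\sigma$.
\end{enumerate}

\subsection{Rank along a sublattice}

Let $\Lambda\subseteq\ZZ^n$ be a saturated sublattice of rank $j$ with a chosen basis. Let $B_L\subseteq\Lambda$ be the set of vectors with all coordinates in $\{0,\dots,L-1\}$. For a finite set $A$ and a $\Lambda$-invariant set $Y$, choose a maximal family of $\Lambda$-orbits in $A+\Lambda$ whose union is independent over $Y$. We denote its size by $r_\Lambda(A\mid Y)$, or by $r_\Lambda(A+\Lambda\mid Y)$. The next lemma shows that the choice does not matter. Its second part is a matroid version of Pinsker's formula for entropy.

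\begin{lemma}\label{l:local}
\leavevmode
\begin{enumerate}
\item We have $0\le r(A+B_L\mid Y)-r_\Lambda(A\mid Y)L^j=O(L^{j-1})$. If $Y=Y_0+\Lambda$ with $Y_0$ finite, the same holds with $r(A+B_L\mid Y_0+B_L)$ as the first term.
\item Let $G$ be a totally ordered abelian group containing $\Lambda$ with finite index. Suppose that $A+\Lambda$ is partitioned into finite sets $A_g$, $g\in G$, with $A_{g+\lambda}=A_g+\lambda$ for $\lambda\in\Lambda$. Writing $A_{<g}=\bigcup_{g'<g}A_{g'}$, we have
\[
r_\Lambda(A\mid Y)=\sum_{g\in G/\Lambda}r(A_g\mid Y\cup A_{<g}).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $A'\subseteq A$ represent the chosen orbits. The set $A'+B_L$ gives the lower bound. If $a\in A$ lies in another orbit, some circuit contained in $Y\cup(A'+\Lambda)\cup(a+\Lambda)$ meets $a+\Lambda$, unless $a\in Y$. By translating it, we see that all but $O(L^{j-1})$ points of $a+B_L$ are spanned by the lexicographically smaller points of $a+B_L$, together with $A'+B_L$ and $Y$ (respectively $Y_0+B_L$). This gives the upper bound.

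(2) Let $G_0$ represent $G/\Lambda$. Compute the rank over $Y$ of $\bigcup_{g\in G_0+B_L}A_g$ by adding the blocks in increasing order. The rank $r(A_g\mid Y\cup A_{<g})$ is attained using finitely many earlier blocks. By translation invariance, it is therefore the increment at $g$ for all but $O(L^{j-1})$ values of $g$. Divide by $L^j$ and use (1).
\end{proof}

By part (1), $r_\Lambda$ is the rank function of a matroid on $\ZZ^n/\Lambda$, and $r_\Lambda(\,\cdot\mid Y)$ is that of its contraction by $Y$. This is the matroid underlying the specialization of \cite[Theorem 3.6]{MR22} in which the monomials of $\Lambda$ become constants. We define $\kappa_\Lambda$ from $r_\Lambda$ as above.

\subsection{Intersection numbers}

Let $\Delta$ be a unimodular projective fan that contains a subdivision of $V(I)$ and refines the normal fans of rational polytopes $P_1,\dots,P_d$. The multiplicities $m_\sigma$ form a Minkowski weight on $\Delta$, and $(P_1\cdots P_d)$ is its product with the nef divisors of the $P_i$; see \cite{FS97} and \cite[\S\S3.6, 6.7]{MS15}. This number is independent of $\Delta$, and it is symmetric, multilinear, monotone and translation-invariant in the $P_i$. It extends continuously to all polytopes. Multiplying by a segment $[0,z]$, with $z\in\ZZ^n$ primitive, is stable intersection with $z^\perp$. In particular, a product with a repeated segment is zero. For an ideal of dimension less than $d$, all products of $d$ polytopes are zero by convention.

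\begin{theorem}\label{t:RR}
Let $I$ have dimension at most $d$, and let $P\subseteq\RR^n$ be a full-dimensional polytope. Then $r(kP)=(P^d)\,k^d/d!+o(k^d)$.
\end{theorem}

\begin{proof}
We use induction on $d$. For $d=0$, either $I$ is the unit ideal, or the rank of a large box is the multiplicity of the origin \cite[Lemma 5.2]{MR22}. Let $d>0$, and take $\Delta$ as above, refining the normal fan of the cube. Write a divisor as $D=(D_w)$, indexed by the primitive generators of the rays of $\Delta$. Set $P_D=\bigcap_wF_w(D_w)$, and $v(D)=(P_D^d)/d!$ for nef $D$.

\smallskip\noindent\textbf{Step 1:} \emph{If $D'\le D$ are ample, then}
\begin{equation}\label{eq:increment}
r(kP_D)-r(kP_{D'})\ge(v(D)-v(D'))k^d-o(k^d).
\end{equation}
The ample cone is open and convex, so we may assume that $D$ and $D'$ differ in only one coordinate $w$. Add the slices $kP_D\cap\{w\cdot u=t\}$ one at a time. By (L1), each increases the rank by at least its rank in $I_w$. The derivative $\partial v/\partial D_w$ is $1/(d-1)!$ times the top self-intersection of the corresponding facet on the star of $w$. The induction hypothesis for $I_w$ and Fatou's lemma now give \eqref{eq:increment}.

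\smallskip\noindent\textbf{Step 2:} \emph{The upper bound holds for a cube.}
Let $g(k_1,\dots,k_n)=r(\prod[0,k_i])$. Call $(\alpha,\beta)\in\NN^{2n}$ redundant if $\alpha$ is spanned by the lexicographically smaller points of the box $\prod[0,\alpha_i+\beta_i]$. By translation invariance the redundant pairs form a monomial ideal, and $g$ is its multigraded Hilbert function. So $g$ is a polynomial when all $k_i$ are large. It has degree at most one in each variable, and total degree at most $d$.

Let $S\subseteq\{1,\dots,n\}$ have size $d$. By Lemma~\ref{l:local}, the coefficient of $\prod_{i\in S}k_i$ in $g$ is the value of $r_{\ZZ^S}$ on a finite set. Extend $I$ to $\Rbar$, and specialize the variables in $S$ to generic real numbers. The result has finite variety \cite[Proposition 3.12]{MR22}, so the coefficient is at most its degree, which is the sum of the multiplicities of its points \cite[Theorem 5.10]{MR22}.

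The multiplicity of a point coming from $w\in\sigma$ is the degree of the specialization of $\inn_w(I)$ \cite[Lemma 3.11]{MR22}. The variety of $\inn_w(I)$ is $\spann(\sigma)$ with weight $m_\sigma$. Applying \cite[Proposition 6.8]{MR22} to it $d$ times shows that this degree is the stable intersection multiplicity. The coefficient is thus at most $(\prod_{i\in S}[0,\mathbf e_i])$. Summing over $S$ gives the claim.

\smallskip\noindent\textbf{Step 3:} \emph{Conclusion.}
Let $D$ be ample. Taking $P_{D'}$ to be a small homothetic copy of $P_D$ in \eqref{eq:increment} gives the lower bound for $r(kP_D)$. Next choose a cube $P_C\supseteq P_D$, with $C$ nef. The divisor $D''=(1-\epsilon)C+\epsilon D$ is ample and lies between $D$ and $C$. Steps 1 and 2 give
\[
r(kP_D)\le\bigl(v(C)-v(D'')+v(D)\bigr)k^d+o(k^d),
\]
and we let $\epsilon\to0$. Finally, any full-dimensional $P$ can be approximated from inside and from outside by polytopes $P_D$ with $D$ ample on a suitable $\Delta$.
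\end{proof}

\section{Convexity}\label{s:convex}

In this section we restrict to a generic curve, and prove that the number of sections of a divisor on it is asymptotically convex.

Let $d\ge1$. A saturated sublattice $\Lambda$ of rank $d-1$ is \emph{transverse} if $\Lambda^\perp$ meets the span of each $d$-dimensional cone of $V(I)$ in a line, and meets the span of every other cone only in the origin. This is a nonempty Zariski-open condition on $\Lambda\otimes\RR$. The \emph{ends} of $\Lambda$ are the primitive generators of the rays of $\Lambda^\perp\cap V(I)$. They play the role of the punctures of the curve. We fix a transverse $\Lambda$ with at least one end, and a basis $z_2,\dots,z_d$ of it, and put $Z_i=[0,z_i]$.

An end $w$ lies in the relative interior of a $d$-dimensional cone $\sigma$. The lattice $\Lambda$ embeds in $G_w=(w^\perp\cap\ZZ^n)/L_\sigma\cong\ZZ^{d-1}$ with finite index $e_w$. Put $m_w=m_\sigma$ and $\mu_w=e_wm_w$. Up to sign, $e_ww$ is the contraction of $z_2\wedge\dots\wedge z_d$ with a generator of $\bigwedge^d(\spann(\sigma)\cap\ZZ^n)$. Thus the $\mu_w$ are the weights of the stable intersection with $\Lambda^\perp$, and
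\begin{equation}\label{eq:degree}
(PZ_2\cdots Z_d)=\sum_{w}\mu_w\max_{u\in P}w\cdot u .
\end{equation}

The cosets of $L_\sigma$ in the hyperplane $w\cdot u=t$ form $e_w$ orbits under $\Lambda$. Choose lattice points $q_1,\dots,q_{e_w}$ representing them. By (L1) and (L2), the set
\begin{equation}\label{eq:layer}
\E_t=\textstyle\bigcup_i(q_i+E_\sigma+\Lambda)
\end{equation}
is a basis of $F_w(t)$ over $F_w(t-1)$. It consists of $\mu_w$ orbits.

Enlarge the set of ends to a finite set $W$ of primitive vectors that positively spans $\Lambda^\perp$, and set $\mu_w=0$ for the added vectors. From now on a divisor is a vector $D\in\RR^W$, and
\[
P_D=\bigcap_{w\in W}F_w(D_w),\qquad \deg D=\sum_w\mu_wD_w .
\]
The polyhedron $P_D$ is $\Lambda$-invariant and bounded modulo $\Lambda$. For $v\in\RR^n$ we write $D+v=(D_w+w\cdot v)_w$, and $\one_w$ denotes a coordinate vector of $\RR^W$.

Let $\A$ be the set of those $D$ such that, for each $w\in W$, some point of $P_D$ makes the inequality for $w$ tight and all the others strict. This is an open convex cone containing $(|w|)_w$. It is stable under adding the support function of any compact convex set.

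\begin{lemma}\label{l:curve}
For $D\in\A$ we have $r_\Lambda(kP_D)=k\deg D+o(k)$. If $D'\le D$ in $\A$ differ only at $w$, then the slices $L_t=kP_D\cap\{w\cdot u=t\}$, for integers $t\in(kD'_w,kD_w]$ and $k\gg0$, satisfy
\begin{equation}\label{eq:slices}
r_\Lambda\bigl(L_t\mid kP_D\cap F_w(t-1)\bigr)\ \ge\ r_\Lambda\bigl(L_t\mid F_w(t-1)\bigr)\ \ge\ \mu_w .
\end{equation}
The total excess of the left side over $\mu_w$, summed over $t$, is $o(k)$.
\end{lemma}

\begin{proof}
If $w$ is an end and $k$ is large, each slice contains a set of the form \eqref{eq:layer}. This proves \eqref{eq:slices}. Shrinking $P_D$ towards a point, one coordinate at a time, gives $r_\Lambda(kP_D)\ge k\deg D-o(k)$.

For the upper bound, choose a full-dimensional polytope $P$ such that $P+\Lambda\otimes\RR$ is a small neighborhood of $P_D$. For fixed $L$ and large $k$, Lemma~\ref{l:local} gives
\[
r_\Lambda(kP_D)\le r\bigl(k(P+LZ_2+\dots+LZ_d)\bigr)/(Lk)^{d-1}.
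\]
Divide by $k$, and let first $k$ and then $L$ tend to infinity. By Theorem~\ref{t:RR} the right side tends to $(PZ_2\cdots Z_d)$, which by \eqref{eq:degree} is arbitrarily close to $\deg D$. The last assertion follows by comparing the formulas for $D$ and $D'$.
\end{proof}

Fix a nonprincipal ultrafilter $\U$ on $\NN$, and for $D,D'\in\A$ define
\[
h(D,D')=\lim_{k\to\U}\frac1k\,\kappa_\Lambda(kP_D,kP_{D'}).
\]
On an algebraic curve this would be the asymptotic number of sections of $\min(D,D')$. The function $h$ is symmetric and nondecreasing, and $0\le h(D,D')\le h(D,D)=\deg D$. By Lemma~\ref{l:curve}, increasing $D$ increases $h$ by at most the change in $\deg D$. So $h$ is locally Lipschitz, and depends only on the coordinates indexed by ends. By continuity and the translation invariance of $r_\Lambda$,
\begin{equation}\label{eq:translation}
h(D+v,D'+v)=h(D,D')\qquad\text{for all }v\in\RR^n.
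\end{equation}

The next lemma says that the integrality of ranks survives in the limit.

\begin{lemma}\label{l:gradient}
Let $w$ be an end. Almost everywhere on $\A\times\A$ we have
\[
\partial h/\partial D_w\in e_w\cdot\{0,1,\dots,m_w\},
\]
and this derivative is zero where $D_w>D'_w$. Its distributional derivative with respect to any other coordinate of $(D,D')$ is nonnegative.
\end{lemma}

\begin{proof}
Choose a translation-invariant total order on $G_w$. Let $\Pi$ be the set of $u\in\ZZ^n$ such that either $w\cdot u<0$, or $w\cdot u=0$ and the class of $u$ in $G_w$ is negative. For divisors $C,C'$ with $C_w=0$ define
\[
\gamma_k(C,C')=r\bigl(E_\sigma\mid(kP_C\cap\Pi)\cup kP_{C'}\bigr),\qquad\gamma=\lim_{k\to\U}\gamma_k .
\]
These functions take values in $\{0,\dots,m_w\}$, and are nonincreasing in all the remaining coordinates. By (L2), $\gamma=m_w$ when $C'_w<0$.

The boundary of a sublevel set of $\gamma$ meets each line of direction $(1,\dots,1)$ at most once. So $\gamma$ is locally constant outside a closed null set. If $\gamma$ is constant on a closed box, then for $\U$-almost all $k$ the function $\gamma_k$ has the same value at the least and greatest corners, and hence on the whole box.

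We work near a given point of $\A\times\A$. There we can choose a point $p$ in the relative interior of the facet of $P_D$ with normal $w$, depending affinely on $D_w$ alone. For almost every $(D,D')$, the function $\gamma$ is constant near $(D-p,D'-p)$. We claim that at such a point
\begin{equation}\label{eq:gamma}
\partial h/\partial D_w=e_w\bigl(m_w-\gamma(D-p,D'-p)\bigr).
\end{equation}
All the assertions of the lemma follow from this formula.

Fix a small $\epsilon>0$, and consider the slices $L_t$ with $k(D_w-\epsilon)<t\le kD_w$. Put $Y_t=kP_D\cap F_w(t-1)$. Adding $L_t$ to $Y_t$ increases $\kappa_\Lambda(\,\cdot\,,kP_{D'})$ by
\begin{equation}\label{eq:step}
r_\Lambda(L_t\mid Y_t)-r_\Lambda(L_t\mid Y_t\cup kP_{D'}).
\end{equation}
By Lemma~\ref{l:curve}, the slices with $r_\Lambda(L_t\mid Y_t)>\mu_w$ contribute $o(k)$ in total. Consider any other slice. Partition it into blocks $A_g$ according to the cosets of $L_\sigma$, ordered as in $G_w$. For each of the $e_w$ orbits of cosets, choose a representative $g$ and a point $q\in A_g$, within $O(\epsilon k)$ of $kp$, such that $q+E_\sigma\subseteq A_g$.

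By Lemma~\ref{l:local}(2), the $e_w$ numbers $r(A_g\mid Y_t\cup A_{<g})$ sum to $e_wm_w$. Each is at least $m_w$, because $q+E_\sigma$ is independent over $Y_t\cup A_{<g}$. Hence $q+E_\sigma$ spans $A_g$ over $Y_t\cup A_{<g}$, and
\[
r(A_g\mid Y_t\cup A_{<g}\cup kP_{D'})=r(q+E_\sigma\mid Y_t\cup A_{<g}\cup kP_{D'}).
\]
After translation by $-q$, the right side is a value of $\gamma_k$ at a point within $O(\epsilon)$ of $(D-p,D'-p)$. For $\U$-almost all $k$ it therefore equals $\gamma(D-p,D'-p)$. A second application of Lemma~\ref{l:local}(2) shows that \eqref{eq:step} equals the right side of \eqref{eq:gamma}. Summing over $t$ proves the claim.
\end{proof}

For a set $S$ of ends, let $U_S\subseteq\A\times\A$ be the open convex set where $D'_w<D_w$ for $w\in S$, and $D'_w>D_w$ for the other ends.

\begin{theorem}\label{t:convex}
The function $h$ is convex on the closure of each $U_S$ in $\A\times\A$.
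\end{theorem}

\begin{proof}
By Lemma~\ref{l:gradient} and symmetry, on $U_S$ the function $h$ depends only on the coordinates $t_w=\min(D_w,D'_w)$, one for each end. Write $\partial_w=\partial/\partial t_w$. The gradient of $h$ takes finitely many values almost everywhere, and $\partial_w\partial_{w'}h$ is a nonnegative measure for $w\ne w'$. By \eqref{eq:translation},
\begin{equation}\label{eq:balanced}
\sum_w(\partial_wh)\,w=0 .
\end{equation}
Differentiating this expresses $\partial_w^2h$ in terms of the mixed derivatives, so it is also a measure. Thus $\nabla h$ has locally bounded variation.

A map $g$ of locally bounded variation with finitely many values has a pure jump derivative. That is, its derivative is $(g^+-g^-)\otimes\nu$ times surface measure on the jump set, where $\nu$ is the unit normal and $g^\pm$ are the values on the two sides; see \cite[Theorems 3.40 and 4.17]{AFP}. A Hessian is symmetric. So the Hessian of $h$ is $\lambda\,\nu\otimes\nu$ times surface measure on the jump set, for a nowhere zero function $\lambda$.

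At almost every point of the jump set we have $\lambda\nu_w\nu_{w'}\ge0$ for $w\ne w'$, and $\sum\nu_ww=0$ by \eqref{eq:balanced}. If $\lambda<0$, then $\nu$ has at most one positive and at most one negative entry. This is impossible, as the ends generate distinct rays. Therefore the Hessian is positive semidefinite, and $h$ is convex on $U_S$. Convexity extends to the closure by continuity.
\end{proof}

\section{Vanishing of sections}\label{s:vanishing}

In this section we show that $h(D,D-y)=0$ when $\min(D,D-y)$ has sufficiently negative degree (Theorem~\ref{t:vanishing}). We call $I$ \emph{maximal} if it is not properly contained in a tropical ideal of the same dimension. By the ascending chain condition \cite[Theorem 3.11]{MR18}, every tropical ideal is contained in a maximal one of the same dimension.

Fix $D\in\A$. Call a vector $\delta\ge0$, indexed by the ends, \emph{admissible} if there is $D'\in\A$ with $\delta_w=\max(0,D_w-D'_w)$ for all ends $w$. In that case put
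\[
H(\delta)=h(D,D').
\]
This is well defined. Indeed, along the segment between two choices of $D'$, the only coordinates at ends that vary are at least $D_w$, and by Lemma~\ref{l:gradient} and continuity they do not affect $h$. We first study vectors $\delta$ supported at one end.

\begin{lemma}\label{l:oneend}
Let $w$ be an end. For every $t\ge0$ the vector $t\one_w$ is admissible, and
\[
H(t\one_w)=\lim_{k\to\U}\frac1k\,\kappa_\Lambda\bigl(kP_D,F_w(kD_w-kt)\bigr).
\]
This function of $t$ is constant for $t\ge\deg D/e_w$.
\end{lemma}

\begin{proof}
The divisor $\phi$ with $\phi_{w'}=|w'|-w'\cdot w/|w|$ lies in $\A$, vanishes at $w$, and is positive elsewhere. For large $T$, both $D^+=D+T\phi$ and $D'=D^+-t\one_w$ lie in $\A$. So $t\one_w$ is admissible. Put $F=F_w(kD_w-kt)$. Since $kP_D\subseteq kP_{D^+}$ and $kP_{D'}\subseteq F$,
\[
0\le\kappa_\Lambda(kP_D,F)-\kappa_\Lambda(kP_D,kP_{D'})\le r_\Lambda(kP_{D^+}\mid kP_{D'})-r_\Lambda(kP_{D^+}\mid F).
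\]
The right side is $o(k)$ by Lemma~\ref{l:curve}, which proves the formula.

By Theorem~\ref{t:convex} and Lemma~\ref{l:gradient}, on almost every line in $U_{\{w\}}$ parallel to the $D'_w$-axis, $h$ is convex with slopes in $e_w\ZZ$. This property passes to limits, so it holds on every such line. Hence $t\mapsto H(t\one_w)$ is convex and nonincreasing, with slopes in $e_w\ZZ$. It is nonnegative and starts at $\deg D$, so its slope is zero after $t=\deg D/e_w$.
\end{proof}

Maximality enters through the following linear bound on orders of vanishing, an analogue of Izumi's theorem \cite{Izu85}.

\begin{proposition}\label{p:izumi}
Suppose that $I$ is maximal. For every end $w$ and every bounded set $X\subseteq\RR^n$ there is $C$ such that $kX+\Lambda$ is skew to $F_w(-Ck)$ for all $k\ge1$.
\end{proposition}

\begin{proof}
\textbf{Step 1:} \emph{Every finite set is skew to $F_w(-N)$ for $N\gg0$.}
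The function
\[
r^\infty(A)=\lim_{N\to\infty}r(A\mid F_w(-N))
\]
is the rank function of a translation-invariant matroid. A circuit of $r$ is disjoint from $F_w(-N)$ for large $N$, and is then a union of circuits of the contraction. So $r^\infty$ defines a tropical ideal containing $I$. By (L1) and (L2), a rank-$d$ sublattice complementary to $L_\sigma$ is independent for $r^\infty$, so this ideal has dimension $d$. Maximality gives $r^\infty=r$.

\smallskip\noindent\textbf{Step 2:} \emph{Deep levels are not met.}
After enlarging $X$ and translating it by a lattice vector, we may replace $kX+\Lambda$ by $kP_D$, where $D\in\A$ and the origin lies in the relative interior of the facet with normal $w$. Say that a finite union $A$ of orbits \emph{meets level} $t$ if the set $\E_t$ of \eqref{eq:layer} is dependent over $A\cup F_w(t-1)$. This is equivalent to
\[
\kappa_\Lambda(A,F_w(t))\ge\kappa_\Lambda(A,F_w(t-1))+1,
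\]
and it is preserved when $A$ is enlarged. We claim that, for some integer $C$, no $kP_D$ meets a level $t\le-Ck$.

Otherwise there are $k_i,N_i$ with $N_i/k_i\to\infty$ such that $k_iP_D$ meets level $-N_i$. Put $K_i=\lfloor N_i/(\deg D+1)\rfloor$, and choose $v\in\ZZ^n$ with $w\cdot v=1$. Small nonnegative multiples of $-v$ lie in $P_D$, and $k_i=o(K_i)$. So there is $0<\eta<1$ such that, for large $i$,
\[
k_iP_D-jv\subseteq K_iP_D\qquad\text{for }0\le j\le\eta K_i .
\]
Thus $K_iP_D$ meets all the levels $-N_i-j$ in this range. Apply Lemma~\ref{l:oneend} with an ultrafilter containing $\{K_i\}$. We find that $H(t\one_w)$ drops by at least $\eta$ between $t=\deg D$ and $t=\deg D+2$. This contradicts the last assertion of that lemma.

\smallskip\noindent\textbf{Step 3:} \emph{Conclusion.}
Let $A\subseteq kP_D$ be finite and $t\le-Ck$. The set $\E_t$ spans $F_w(t)$ over $F_w(t-1)$, and by Step 2 it is independent over $A\cup F_w(t-1)$. Hence $r(A\mid F_w(t))=r(A\mid F_w(t-1))$. Iterating and using Step 1 gives $r(A\mid F_w(-Ck))=r(A)$.
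\end{proof}

Call $\Lambda$ \emph{rigid} if every integer vector $(c_w)$ with $0\le c_w\le m_w$ and $\sum c_we_ww=0$ is proportional to $(m_w)$. Set
\[
\theta_\Lambda=\begin{cases}1&\text{if $\Lambda$ is rigid,}\\ \max_wm_w&\text{otherwise.}\end{cases}
\]

\begin{theorem}\label{t:vanishing}
Suppose that $I$ is maximal. Let $D\in\A$ and $y\in\RR^n$ satisfy
\[
\sum_w\mu_w\max(0,w\cdot y)\ge\theta_\Lambda\deg D .
\]
Then $h(D,D-y)=0$.
\end{theorem}

When $\theta_\Lambda=1$, the hypothesis says exactly that $\min(D,D-y)$ has degree at most zero. The proof splits a measure repeatedly until it is concentrated at a point, in the spirit of the localization method of Lov\'asz and Simonovits \cite{LS93}.

\begin{proof}
Let $S_0$ be the set of ends with $w\cdot y>0$. The point $(D,D-y)$ lies in the closure of $U_{S_0}$.

Suppose first that $\Lambda$ is rigid. As $H$ is nonincreasing along rays, we may shorten $y$ so that $\min(D,D-y)$ has degree zero. By Lemma~\ref{l:gradient} and \eqref{eq:balanced}, the gradient of $h$ on $U_{S_0}$ is almost everywhere proportional to $(\mu_w)$. So $h$ is constant along the ray $\{\tau(D,D-y):\tau>0\}$. Its value there is at most $\tau\deg D$, and hence is zero.

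Now let $\theta_\Lambda=\max m_w$. Call a set $S$ of ends \emph{convex} if $\cone(S)$ contains no other end. For $v\in\RR^n$, let $v|_S$ be the vector with entries $w\cdot v$ for $w\in S$, and $0$ at the other ends. Suppose that $S$ is convex and $v|_S\ge0$. The distance $\phi_S$ to $\cone(S)$ is the support function of a compact convex set. It vanishes on $S$ and is positive on the other ends. For large $T$ the divisor $D'=D-v+T\phi_S$ thus lies in $\A$ and shows that $v|_S$ is admissible. Moreover, $(D,D')$ lies in the closure of $U_S$. One $T$ serves for all $v$ in a bounded set, so by Theorem~\ref{t:convex} the function $v\mapsto H(v|_S)$ is convex on $\{v:v|_S\ge0\}$.

We prove by induction on $|S|$ that
\[
H(v|_S)=0\quad\text{whenever $S$ is convex, }v|_S\ge0,\text{ and }\deg(v|_S)\ge\theta_\Lambda\deg D.
\]
The theorem is the case $S=S_0$, $v=y$. Note that $S\neq\emptyset$, since $\deg D>0$.

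If $S=\{w\}$, then $v|_S=t\one_w$ with $t\ge\deg D/e_w$. By Lemma~\ref{l:oneend}, the value $H(t\one_w)$ does not change when $t$ increases. By that lemma and Proposition~\ref{p:izumi}, it is zero for large $t$.

Let $|S|\ge2$. If $w\cdot v=0$ for some $w\in S$, we replace $S$ by the smaller convex set $\{w\in S:w\cdot v>0\}$. Otherwise $S$ lies in an open half-space, and so contains two linearly independent vectors. There is then $v'$ with $v'|_S\ne0$ and $\deg(v'|_S)=0$, and $v'|_S$ has entries of both signs. Move from $v$ in each of the directions $\pm v'$ until an entry on $S$ first vanishes. The degree does not change, so $H$ is zero at both endpoints by induction. By convexity $H(v|_S)=0$.
\end{proof}

\section{The inequality}\label{s:inequality}

In this section we prove Theorem~\ref{t:main}. We first transfer the vanishing theorem from the generic curve back to the ideal $I$.

\begin{lemma}\label{l:transfer}
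Suppose that $I$ is maximal, and that $\Lambda$ is transverse and has an end. For bounded sets $A,A'\subseteq\RR^n$ there is $C$ such that, for all $k\ge1$,
\[
\kappa(kA,kA')\le(Ck)^{d-1}\kappa_\Lambda(kA,kA').
\]
\end{lemma}

\begin{proof}
For each $2\le j\le d$ we first find a transverse lattice $\Lambda_j$ that contains $z_2,\dots,z_{j-1}$ and has an end $w_j$ with $w_j\cdot z_j\ne0$. Let $w\in\sigma$ be an end of $\Lambda$. The $z_i$ are linearly independent as functions on $\spann(\sigma)$. So there is a rational $w'\in\sigma$, arbitrarily near $w$, that is orthogonal to $z_i$ exactly when $i\ne j$. Perturb $z_j$ slightly to a rational vector orthogonal to $w'$, keep the other $z_i$, and let $\Lambda_j$ be the set of lattice points in their span. It is transverse because transversality is an open condition, and a positive multiple of $w'$ is an end.

Let $X$ be the set of lattice points of $kA\cup kA'$, and let $N=Ck$ for a large integer $C$. Put $X_1=X$ and $X_j=\bigcup_{i=0}^{L-1}(X_{j-1}+iNz_j)$. We have $X_{j-1}\subseteq X+\Lambda_j$, and $w_j$ takes values $O(k)$ on this set. Apply Proposition~\ref{p:izumi} to $\Lambda_j$. For $C$ large, independently of $k$ and $L$, each translate $X_{j-1}+iNz_j$ is then skew to the union of those on which $w_j$ is smaller.

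By induction on $j$, the matroid on $X_d=X+NB_L$ is the direct sum of $L^{d-1}$ translates of the matroid on $X$. Therefore
\[
L^{d-1}\kappa(kA,kA')=\kappa(kA+NB_L,\,kA'+NB_L)\le\kappa(kA+B_{NL},\,kA'+B_{NL}).
\]
Divide by $L^{d-1}$, let $L\to\infty$, and use Lemma~\ref{l:local}.
\end{proof}

\begin{proposition}\label{p:inequality}
Suppose that $I$ is maximal. Let $z_2,\dots,z_d$ be a basis of a transverse lattice $\Lambda$ with an end, let $z_1\in\RR^n$, and put $Z_i=[0,z_i]$. For every polytope $P$,
\[
(P^d)\,(Z_1\cdots Z_d)\le d\,\theta_\Lambda\,(P^{d-1}Z_1)\,(PZ_2\cdots Z_d).
\]
\end{proposition}

\begin{proof}
We may assume that $(Z_1\cdots Z_d)>0$, and by continuity that $P$ is full-dimensional. Fix
\[
s>\theta_\Lambda\,(PZ_2\cdots Z_d)/(Z_1\cdots Z_d).
\]
Define $D\in\A$ by $D_w=\max_{u\in P}w\cdot u+\epsilon|w|$, so that $P\subseteq P_D$. By \eqref{eq:degree}, for small $\epsilon$ Theorem~\ref{t:vanishing} applies with $y=sz_1$. Together with Lemma~\ref{l:transfer}, it gives
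\[
\lim_{k\to\U}k^{-d}\,\kappa\bigl(kP,\,k(P-sz_1)\bigr)=0.
\]
Both $P$ and $P-sz_1$ lie in the polytope $P-sz_1+sZ_1$. Theorem~\ref{t:RR} now yields
\[
2(P^d)\le\bigl((P+sZ_1)^d\bigr)=(P^d)+d\,s\,(P^{d-1}Z_1).
\]
Let $s$ decrease to its lower bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Replace $I$ by a maximal ideal of dimension $d$ that contains it. By irreducibility this changes neither $m$ nor the intersection numbers. Both sides of the inequality are linear in each $Z_i$, so we may take $Z_i=[0,z_i]$. By continuity we may assume that $z_2,\dots,z_d$ are linearly independent and rational, and that the lattice $\Lambda$ of integer points in their span is transverse. Replacing them by a basis of $\Lambda$ multiplies both sides by the same positive number. If $\Lambda$ has no end, both sides are zero. Otherwise Proposition~\ref{p:inequality} applies, and $\theta_\Lambda\le m$.
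\end{proof}

\begin{corollary}\label{c:triangle}
Let $I$ and $m$ be as in Theorem~\ref{t:main}, with $d\ge2$. Let $\mathcal Y$ be a product of $d-2$ segments, let $Z_1,\dots,Z_4$ be segments, and put $p_{ij}=(Z_iZ_j\mathcal Y)$. Then
\[
\sqrt{p_{12}p_{34}}\le\sqrt m\,\bigl(\sqrt{p_{13}p_{24}}+\sqrt{p_{14}p_{23}}\bigr).
\]
\end{corollary}

\begin{proof}
Write $\mathcal Y=Y_3\cdots Y_d$. Apply Theorem~\ref{t:main} to the polytope $P+t(Y_3+\dots+Y_d)$ and the segments $Z_1,Z_2,Y_3,\dots,Y_d$. Both sides are polynomials in $t$ of degree at most $d-2$. Comparing the coefficients of $t^{d-2}$ gives
\[
(P^2\mathcal Y)(Z_1Z_2\mathcal Y)\le2m\,(PZ_1\mathcal Y)(PZ_2\mathcal Y).
\]
For $P=aZ_3+Z_4$ this reads
\[
p_{12}p_{34}\le m\,\bigl(p_{13}p_{24}+p_{14}p_{23}+a\,p_{13}p_{23}+a^{-1}p_{14}p_{24}\bigr).
\]
Take the infimum over $a>0$.
\end{proof}

\begin{example}\label{e:sharp}
Let $n=d$ and $I=\{\infty\}$. Let the $Z_i$ be the unit coordinate segments, and let $P$ be their sum. Then $m=1$, and both sides in Theorem~\ref{t:main} equal $d!$.

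The variety of $\trop(\langle x_1-1,x_2-1\rangle\cap\langle x_3-1,x_4-1\rangle)$ is a union of two coordinate planes with multiplicity one. Take $Z_i=[0,\mathbf e_i]$ and $P=Z_3+Z_4$. The left side of the inequality is $2$ and the right side is $0$. So without irreducibility it fails for every constant.
\end{example}

\begin{remark}
Ellipsoids are limits of zonotopes. By John's theorem, Theorem~\ref{t:main} therefore holds for arbitrary polytopes $Z_i$ with the constant $dmn^d$. In particular, an irreducible two-dimensional ideal satisfies the Hodge index inequality $(P^2)(Q^2)\le c\,(PQ)^2$ with $c=2mn^2$, and with $c=2m$ if $Q$ is a zonotope. The classical value is $c=1$.
\end{remark}

\section{Balanced fans that are not varieties}\label{s:petersen}

In this section we prove Theorem~\ref{t:fans}. Like the example of Babaee and Huh \cite{BH17}, our fan has a unique balancing up to scale and violates the Hodge index theorem. It also has a hyperplane section small enough to force rigidity, which removes the dependence on the multiplicities.

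\subsection{The Petersen fan}

In the lattice $\ZZ^5/\ZZ(1,1,1,1,1)\cong\ZZ^4$, let $a_i$ for $i\in\ZZ/5$ be the classes of the standard basis vectors, and set $b_i=2a_i-3a_{i-1}-3a_{i+1}$. Then
\begin{equation}\label{eq:petersen}
3a_{i-1}+3a_{i+1}+b_i=2a_i,\qquad 3b_{i-2}+3b_{i+2}+a_i=2b_i .
\end{equation}
Let $\Sigma$ consist of the fifteen cones
\[
\cone(a_i,a_{i+1}),\qquad\cone(b_i,b_{i+2}),\qquad\cone(a_i,b_i)
\]
and their faces. Assign to these three types the numbers $q=3$, $3$ and $1$. Give each cone the weight $q$ times the index of the lattice spanned by its two listed generators in the saturation of that lattice. The construction is invariant under the cyclic shift, and under the lattice automorphism $a_i\mapsto b_{2i}$, $b_i\mapsto a_{2i}$.

\begin{lemma}\label{l:fan}
The collection $\Sigma$ is a balanced fan. Every balanced two-dimensional fan with support contained in $|\Sigma|$ is, up to refinement, a multiple of $\Sigma$.
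\end{lemma}

\begin{proof}
Any four of the $a_i$ are linearly independent, so cones of the first type meet along common faces. By symmetry so do cones of the second type. A vector in a cone of the first type attains its smallest coordinate at least three times. A nonzero vector
\[
sb_1+tb_4=(-3s-3t,\,2s,\,-3s,\,-3t,\,2t),\qquad s,t\ge0,
\]
attains it at most twice. So cones of the first and second types meet only in the origin.

It remains to compare $\cone(a_0,b_0)$ with the other cones. Its span is the kernel of $(u_0,\dots,u_4)\mapsto(u_1-u_4,\,u_2-u_3)$. This map sends $a_{\pm1}$, $a_{\pm2}$, $b_{\pm1}$, $b_{\pm2}$ to $\pm(1,0)$, $\pm(0,1)$, $\pm(2,-3)$, $\pm(-3,5)$. The other cones thus meet the span only along $a_0$, $b_0$, $3(a_2+a_3)=b_0-5a_0$ and $3(b_1+b_4)=a_0-5b_0$. The last two vectors are not in $\cone(a_0,b_0)$, so $\Sigma$ is a fan.

Balancing is \eqref{eq:petersen}. Each ray lies in three cones that together span a three-dimensional space, so balancing at that ray determines the ratios of their weights. As the Petersen graph is connected, the weights are unique up to scale.
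\end{proof}

The dual lattice consists of the vectors in $\ZZ^5$ with coordinate sum zero. We use the following four, and write $Z_i=[0,z_i]$.
\[
\begin{array}{c|c|c}
&\text{values on }a_0,\dots,a_4&\text{values on }b_0,\dots,b_4\\ \hline
z_1&(0,-1,0,0,1)&(0,-2,3,-3,2)\\
z_2&(1,0,-1,0,0)&(2,0,-2,3,-3)\\
z_3&(0,3,2,-2,-3)&(0,0,1,-1,0)\\
z_4&(-3,0,3,2,-2)&(0,0,0,1,-1)
\end{array}
\]

\begin{lemma}\label{l:violation}
On $\Sigma$, the polytope $P=Z_3+Z_4$ satisfies
\[
(P^2)(Z_1Z_2)=1260>882=2(PZ_1)(PZ_2).
\]
\end{lemma}

\begin{proof}
Displace $z^\perp$ to $\{z=\epsilon\}$. In the product of $\Sigma$ with $[0,z]$, each $\cone(c,c')$ with $z(c)>0\ge z(c')$ contributes a ray, whose weight times its primitive generator is $q\,(z(c)c'-z(c')c)$. For $z_1,z_2,z_3$ these vectors are
\begin{align*}
z_1:&\quad 3a_0,\ \ 3a_2,\ \ 3a_3,\ \ 9b_0,\ \ 6(b_1+b_4);\\
z_2:&\quad 3a_1,\ \ 3a_3,\ \ 3a_4,\ \ 9b_1,\ \ 6(b_0+b_2);\\
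z_3:&\quad 9a_0,\ \ 6(a_2+a_3),\ \ 3b_0,\ \ 3b_1,\ \ 3b_4.
\end{align*}
The number $(Z_iZ_j)$ is the sum of the positive values of $z_j$ on the list for $z_i$. This gives
\[
(Z_1Z_2)=21,\quad(Z_3Z_4)=30,\quad(Z_1Z_3)=(Z_2Z_4)=6,\quad(Z_1Z_4)=(Z_2Z_3)=15.
\]
Hence $(P^2)=60$ and $(PZ_1)=(PZ_2)=21$.
\end{proof}

\subsection{Nonrealizability}

\begin{proposition}\label{p:petersen}
There is no two-dimensional tropical ideal $I\subseteq\BB[x_1^{\pm1},\dots,x_4^{\pm1}]$ for which all two-dimensional cones of $V(I)$ lie in $|\Sigma|$.
\end{proposition}

\begin{proof}
If there were one, we could take it to be maximal. By Lemma~\ref{l:fan}, the two-dimensional part of its variety would be a positive multiple of $\Sigma$.

Let $\mathcal C$ be the open cone of linear forms that are positive on $a_0,a_3,a_4,b_0,b_3$ and negative on the other five rays. It contains $z_2+\epsilon(0,-2,0,1,1)$ for small $\epsilon>0$, so $z_2$ lies in its closure. For $z\in\mathcal C$, the hyperplane $z^\perp$ cuts exactly five cones of $\Sigma$. Their bivectors are proportional to
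\[
a_0\wedge a_1,\quad a_2\wedge a_3,\quad b_0\wedge b_2,\quad b_1\wedge b_3,\quad a_4\wedge b_4 .
\]
In the basis $a_0,\dots,a_3$ we have
\[
b_0=(5,0,3,3),\quad b_2=(0,-3,2,-3),\quad b_1=(-3,2,-3,0),\quad b_3=(3,3,0,5).
\]
The coefficients of $a_0\wedge a_2$ and $a_0\wedge a_3$ are $(10,-15)$ in $b_0\wedge b_2$, and $(9,-15)$ in $b_1\wedge b_3$. So the first four bivectors are linearly independent, and the five satisfy at most one linear relation up to scale.

Let $\beta_1,\dots,\beta_5$ be the primitive integer bivectors of these cones, and let $m_1,\dots,m_5$ be their multiplicities in $V(I)$. Orient $\beta_i$ so that its contraction $\iota_z\beta_i$ lies in the $i$th cone for $z\in\mathcal C$. If $z\in\mathcal C$ generates a transverse lattice, these contractions are the vectors $e_ww$ for its five ends. Balancing gives $\iota_z\sum m_i\beta_i=0$ for a dense set of directions $z\in\mathcal C$, so $\sum m_i\beta_i=0$.

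There are finitely many integer vectors $c$ with $0\le c_i\le m_i$ that are not proportional to $(m_i)$. For each of them $\sum c_i\beta_i\ne0$, so the equation $\iota_z\sum c_i\beta_i=0$ confines $z$ to a proper subspace. The generators of rigid transverse lattices therefore give a dense set of directions in $\mathcal C$. For each such $z$, Proposition~\ref{p:inequality} gives
\[
(P^2)(Z_1\cdot[0,z])\le2(PZ_1)(P\cdot[0,z]).
\]
This inequality is homogeneous and continuous in $z$, so it holds for $z=z_2$. It is also unaffected by scaling all the multiplicities. This contradicts Lemma~\ref{l:violation}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:fans}]
For $d\in\{0,1,n-1,n\}$, the support of a balanced fan is the tropicalization of an algebraic variety, and hence is the variety of a tropical ideal. This is clear for $d=0$ and $d=n$. For $d=n-1$ it follows from \cite[Proposition 3.3.10]{MS15}. For a one-dimensional fan with primitive generators $w_i$ and weights $m_i$, take the closure of the image of $t\mapsto\prod_i(t-\alpha_i)^{m_iw_i}$, where the $\alpha_i\in\mathbb C$ are distinct.

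Now let $2\le d\le n-2$, and consider the balanced fan
\[
\Sigma\times\RR^{d-2}\times\{0\}\subseteq\RR^4\times\RR^{d-2}\times\RR^{n-d-2},
\]
which is connected through codimension one. Suppose that its support is the $d$-dimensional part of $V(I)$, for a $d$-dimensional tropical ideal $I\subseteq\Rbar[x_1^{\pm1},\dots,x_n^{\pm1}]$. Specialize $x_5,\dots,x_{d+2}$ to generic real numbers, and then eliminate $x_{d+3},\dots,x_n$. By \cite[Corollary 3.8, Proposition 3.12 and Theorem 4.7]{MR22}, we obtain a tropical ideal in four variables whose variety is the union of $|\Sigma|$ and cells of dimension at most one. This ideal is two-dimensional, and so is its trivialization, which has the same Hilbert function. The variety of the trivialization is the recession fan \cite[Proposition 2.12]{MR22}, whose two-dimensional cones lie in $|\Sigma|$. This contradicts Proposition~\ref{p:petersen}.
\end{proof}

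\begin{remark}
Every star of the variety of a tropical ideal is the variety of an initial ideal \cite[Proposition 2.10]{MR22}. So the obstruction is also local: the fans above do not occur as stars in the variety of any tropical ideal.
\end{remark}

\end{document}
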